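\documentclass{amsart}

\usepackage{amssymb,amsthm,amsmath}
\usepackage{tikz}
\usetikzlibrary{arrows}
\usepackage[colorlinks,citecolor=black,linkcolor=black,urlcolor=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathop{\mathsf{E}}}
\newcommand{\Ent}{\mathop{\mathsf{Ent}}\nolimits}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\PD}{\triangle}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
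\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cut}[1]{\lVert #1\rVert_\square}

\title[Right convergence without upper regularity]{Right convergence of sparse graphs\\ without upper regularity:\\ quotients, cores, and a separation theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For uniformly upper regular graph sequences, convergence of quotients, large
deviation convergence, and convergence of the microcanonical ground state
energies and free energies are known to be equivalent. We determine all
implications between these four notions for arbitrary sequences whose average
degree tends to infinity. The first two are equivalent, and so are the last
two, but the last two are strictly weaker, even for regular expanders. For
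ground state energies the separation persists at bounded degree. We construct
a canonical limit for right convergence, which we call the core. We also prove
that the energies determine all quotients up to twice the cut distance of the
sequence from bounded kernels, and that this bound is optimal up to a constant
factor.
\end{abstract}

\setcounter{tocdepth}{1}
\maketitle

\tableofcontents

\section{Introduction}

A central theorem about dense graphs says that several quite different ways of
comparing large graphs lead to the same notion of convergence \cite{dense2}.
Borgs, Chayes, Cohn, and Zhao \cite{part1,part2} carried much of this theorem
over to sparse graphs. They studied convergence in the normalized cut metric,
convergence of quotients, large deviation (LD) convergence, and two forms of
right convergence, given by microcanonical ground state energies and free
energies. They proved that all five agree for sequences that are
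\emph{uniformly upper regular}. Roughly speaking, this hypothesis forbids the
edges from concentrating on a small fraction of the blocks of a partition.

Many natural sequences violate the hypothesis, among them hypercubes and
tensor powers of a fixed graph. The cut metric has little to say about such
sequences, which need not have a Cauchy subsequence. The other four notions,
however, make sense for all graphs. Four implications between them are proved
in \cite{part2} with no hypothesis, and a bounded degree example given there
shows that convergence of quotients is in general weaker than LD convergence.
This leaves two basic questions. Do the four notions agree as soon as the
degrees tend to infinity? If not, what does right convergence say about a
sparse graph?

In this paper we answer both questions. For every sequence of simple graphs
whose average degree tends to infinity, convergence of quotients is equivalent
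to LD convergence, and the two forms of right convergence are equivalent to
each other (Theorem~\ref{thm:equiv}). But right convergence does not imply
convergence of quotients, even for regular graphs with an arbitrarily large
spectral gap. For ground state energies it fails to do so already at a fixed
degree (Theorem~\ref{thm:separation}). In fact, continuum many different limits
can share all their energies.

Nevertheless, right convergence has a limit theory of its own. Among the limits
with given energies there is a smallest one, the \emph{core}, and it consists
of exactly those quotients that the energies force
(Theorem~\ref{thm:core}). The information that is lost is controlled by one
number, the \emph{defect} $\rho$ of the sequence, which vanishes under upper
regularity. The energies determine every quotient to within $2\rho$ in the cut
norm, whatever the number of parts (Theorem~\ref{thm:defect}), and our examples
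show that an error of this order does occur.

The closest earlier work, apart from \cite{part2}, is the following.
Kunszenti-Kov\'acs, Lov\'asz, and Szegedy \cite{KLS} developed a limit theory
for quotients of arbitrary sparse graphs, with measures on the square as limit
objects; see also \cite{Dol}. Our ideals are a finitary version of their
limits. Borgs, Chayes, and Gamarnik \cite{BCG} introduced LD convergence for
bounded degree graphs. They showed that convergence of the \emph{unconstrained}
free energies does not imply convergence of quotients, which is true for dense
graphs as well. It is the constraint on the class sizes that makes right
convergence decisive in \cite{dense2,part2}, and our examples survive this
constraint. Theorem~\ref{thm:equiv} rests on the validity of the mean field
approximation at large degree, due to Basak and Mukherjee \cite{BM}. We prove
the form we need by correlation rounding \cite{Mon,RT}, following Jain,
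Koehler, and Risteski \cite{JKR}. Maximizing a strictly convex functional in
order to identify a graphon is an idea from \cite{dense2,DH,DGHRR}, and our
cores are analogous to those of finite valued structures \cite{CRZ}.

Section~\ref{sec:results} contains the definitions and the statements of our
results, and Section~\ref{sec:examples} contains examples and the case that we
leave open. In Section~\ref{sec:general} we prove the results that need no
assumption on the average degree. We treat diverging degree in
Section~\ref{sec:diverging} and construct the counterexamples in
Section~\ref{sec:separation}. First we describe the ideas involved.

\subsection{Motivation}

Suppose we color the vertices of a graph with $q$ colors and record the sizes
of the color classes and the numbers of edges between them. The result is a
quotient of the graph. Convergence of quotients asks which quotients occur,
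and LD convergence asks how many colorings produce each one. Ground state
energies and free energies are Legendre transforms of these data, taken with
the class sizes held fixed.

Information can therefore be lost in two ways. We may forget how many colorings
there are, or we may pass from a set to its convex hull. The first loss is
harmless at large degree. A vertex then responds only to the average of its
neighbors, so a large family of colorings behaves like a single fractional
coloring, and a fractional coloring is just a coloring with more colors.

One might hope that more colors also repair the second loss. For a dense graph
they do: a fine enough quotient nearly maximizes the $L^2$ norm, and so it
cannot be an average of very different quotients. For a sparse graph there may
be no such maximum. Suppose that a limit $X$ is unchanged by taking its tensor
product with either of two weighted graphs $A$ and $B$, and let $C=(A+B)/2$.
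Then $X\otimes C$ is the average of two copies of $X$, and it has $X$ as a
quotient. No energy can tell $X$ from $X\otimes C$. On the other hand, $C$ is a
quotient of $X\otimes C$, and we will arrange that it is far from every
quotient of $X$. Figure~\ref{fig:implications} shows the resulting picture.

\begin{figure}
\centering
\begin{tikzpicture}
 [n/.style={draw,rounded corners,align=center,minimum height=3em,minimum width=10em},
  imp/.style={-implies,semithick,double equal sign distance,shorten >=.4em,shorten <=.4em},
  eqv/.style={implies-implies,semithick,double equal sign distance,shorten >=.4em,shorten <=.4em}]
 \node[n] (LD) at (0,2.4) {LD convergence};
 \node[n] (Q) at (5.6,2.4) {Convergence of\\ quotients};
 \node[n] (F) at (0,0) {Microcanonical\\ free energies};
 \node[n] (E) at (5.6,0) {Microcanonical\\ ground state energies};
 \draw[eqv] (LD)--(Q);
 \draw[eqv] (F)--(E);
 \draw[imp] (LD)--(F);
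 \draw[imp] (Q)--(E);
 \draw[->,dashed] (6.6,0.7)--(6.6,1.7) node[midway,right] {only up to $2\rho$};
\end{tikzpicture}
\caption{The four notions of convergence when the average degree tends to
infinity. The vertical implications cannot be reversed.}
\label{fig:implications}
\end{figure}

\section{Definitions and main results}
\label{sec:results}

\subsection{Notation}

Graphs are finite and simple and have at least one edge. We write $\bar d(G)$
and $\Delta(G)$ for the average and maximum degree of $G$. A sequence $(G_n)$
has \emph{diverging degree} if $\bar d(G_n)\to\infty$, and it has \emph{no
dominant degrees} if $\Delta(G_n)/|E(G_n)|\to0$. Since
\[
\frac{2}{|V(G)|}\le\frac{\Delta(G)}{|E(G)|}\le\frac{2}{\bar d(G)},
\]
the first condition implies the second, and the second implies
$|V(G_n)|\to\infty$. We write $\PD_q$ for the set of probability vectors on
$[q]=\{1,\dots,q\}$, and $H$ for entropy, with natural logarithms. For real
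matrices we use $\langle M,J\rangle=\sum_{i,j}M_{ij}J_{ij}$ and the cut norm
\[
\cut{M}=\max_{S,T}\Bigl|\sum_{i\in S,\,j\in T}M_{ij}\Bigr|.
\]

\subsection{Convergence of quotients}

A \emph{pattern} on a finite set is a pair $s=(\alpha,\beta)$, where
$\alpha=\alpha(s)$ is a probability vector and $\beta=\beta(s)$ is a symmetric
nonnegative matrix whose entries sum to $1$. Let $\cS_q$ be the set of patterns
on $[q]$, with the $\ell_1$ distance $d_1$. It is compact. For $\ba\in\PD_q$,
let $\cS_\ba$ be the set of patterns with $\alpha=\ba$. We regard a graph $G$
as the pattern on $V(G)$ in which $\alpha$ is uniform and $\beta$ is the
adjacency matrix divided by $2|E(G)|$.

Let $K$ be a stochastic matrix, not necessarily square, whose rows $K_i$ are
indexed by the points of $s$. We call
\[
sK=(\alpha K,\,K^{T}\beta K)
\]
a \emph{fractional quotient} of $s$, and we write $sK\preceq s$. The entropy of
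$K$ is $\Ent(s,K)=\sum_i\alpha_iH(K_i)$. Clearly $(sK)L=s(KL)$, and
\begin{equation}
\label{eq:contract}
d_1(sK,tK)\le d_1(s,t),\qquad \cut{K^TMK}\le\cut{M}.
\end{equation}
The second inequality holds because $\cut M$ is also the maximum of $|x^TMy|$
over vectors with entries in $[0,1]$.

A map $\phi\colon V(G)\to[q]$ is a stochastic matrix with entries $0$ and $1$.
The corresponding pattern is the \emph{quotient} $G/\phi$, and $\cS_q(G)$
denotes the set of these quotients. The normalization agrees with that of
\cite{part2}.

\begin{definition}
A sequence $(G_n)$ has \emph{convergent quotients} if for each $q$ the sets
$\cS_q(G_n)$ converge in the Hausdorff metric to a closed set
$\cX_q\subseteq\cS_q$. We then write $G_n\to\cX$, where $\cX=(\cX_q)_{q\ge1}$.
\end{definition}

\subsection{Right convergence and large deviations}

For $\ba\in\PD_q$, a symmetric $J\in\R^{q\times q}$, and $\eps>0$, the
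\emph{microcanonical ground state energy} and \emph{free energy} of $G$ are
\begin{align*}
E_{\ba,\eps}(G,J)&=-\max_\phi\,\langle\beta(G/\phi),J\rangle,\\
F_{\ba,\eps}(G,J)&=-\frac1{|V(G)|}\log\sum_\phi
 e^{|V(G)|\langle\beta(G/\phi),J\rangle}.
\end{align*}
In both formulas $\phi$ runs over the maps $V(G)\to[q]$ with
$\|\alpha(G/\phi)-\ba\|_\infty\le\eps$. For $s\in\cS_q$ we also set
\[
\nu(G,s,\eps)=\frac1{|V(G)|}\log\#\{\phi:d_1(G/\phi,s)\le\eps\}.
\]
If $T_{n,\eps}$ is monotone in $\eps$, we say that it has the \emph{double
limit} $T$ when
\[
\lim_{\eps\to0}\liminf_{n\to\infty}T_{n,\eps}
=\lim_{\eps\to0}\limsup_{n\to\infty}T_{n,\eps}=T.
\]

\begin{definition}
Let $|V(G_n)|\to\infty$. The sequence $(G_n)$ has \emph{convergent ground state
energies} if $E_{\ba,\eps}(G_n,J)$ has a double limit $E_\ba(J)$ for all $q$,
$\ba$, and $J$. It has \emph{convergent free energies} if
$F_{\ba,\eps}(G_n,J)$ always has a double limit $F_\ba(J)$. It is \emph{LD
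convergent}, with rate functions $I_q$, if $\nu(G_n,s,\eps)$ has the double
limit $\log q-I_q(s)$ for all $q$ and all $s\in\cS_q$.
\end{definition}

From now on, all energies and free energies are microcanonical. We will use the
following known implications.

\begin{theorem}[Theorems~2.6 and~2.9 in \cite{part2}]
\label{thm:known}
Let $|V(G_n)|\to\infty$.
\begin{enumerate}
\item[(i)] If $G_n\to\cX$, then the ground state energies converge to
\[
E_\ba(\cX,J)=-\max_{s\in\cX_q\cap\cS_\ba}\langle\beta(s),J\rangle.
\]
\item[(ii)] Convergence of the free energies implies convergence of the ground
state energies.
\item[(iii)] If $(G_n)$ is LD convergent, then it has convergent quotients, and
its free energies converge to
\[
F_\ba(J)=\inf_{s\in\cS_\ba}\bigl(I_q(s)-\langle\beta(s),J\rangle\bigr)-\log q.
\]
\end{enumerate}
\end{theorem}

\subsection{Limiting expressions for sequences with diverging degree}

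The possible limits of quotients have a simple description.

\begin{definition}
An \emph{ideal} is a family $\cX$ of nonempty closed sets
$\cX_q\subseteq\cS_q$ with two properties. Every fractional quotient of a
member of $\cX$ belongs to $\cX$, and any two members of $\cX$ are fractional
quotients of a common member. The \emph{energies} of $\cX$ are the numbers
$E_\ba(\cX,J)$.
\end{definition}

\begin{prop}
\label{prop:ideals}
Every sequence with no dominant degrees has a subsequence with convergent
quotients, and the limit of any such subsequence is an ideal. Conversely, every
ideal is the limit of a sequence with diverging degree.
\end{prop}

This is a variant of the results of \cite{KLS}, and we include a short proof.
For an ideal $\cX$ and $s\in\cS_q$, let
\[
h(\cX,s,\eps)=\sup\{\Ent(u,K):u\in\cX,\ d_1(uK,s)\le\eps\},
\]
with $\sup\emptyset=-\infty$, and let $h(\cX,s)=\lim_{\eps\to0}h(\cX,s,\eps)$.
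We prove our first theorem in Section~\ref{sec:diverging}.

\begin{theorem}
\label{thm:equiv}
Let $(G_n)$ be any sequence with diverging degree.
\begin{enumerate}
\item[(i)] The sequence has convergent quotients if and only if it is LD
convergent. If $G_n\to\cX$, then $I_q(s)=\log q-h(\cX,s)$.
\item[(ii)] The sequence has convergent ground state energies if and only if it
has convergent free energies. In that case
\begin{equation}
\label{eq:F-from-E}
F_\ba(J)=\lim_{\eps\to0}\ \inf_{k,\bb,K}
\Bigl(E_\bb(KJK^T)-\sum_{i=1}^k b_iH(K_i)\Bigr),
\end{equation}
where the infimum is over $k\ge1$, $\bb\in\PD_k$, and stochastic $k\times q$
matrices $K$ with $\|\bb K-\ba\|_1\le\eps$.
\end{enumerate}
\end{theorem}

\subsection{Separating right convergence from convergence of quotients}

For a $D$-regular graph $G$, let $\lambda(G)$ be the norm of $1/D$ times its
adjacency matrix, acting on functions of mean zero. The \emph{$m$-fold blow-up}
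of $G$ replaces each vertex by $m$ vertices and each edge by a complete
bipartite graph. The next theorem, proved in Section~\ref{sec:separation},
shows that the two parts of Theorem~\ref{thm:equiv} cannot be merged.

\begin{theorem}
\label{thm:separation}
There is an absolute constant $c>0$ such that for every $\lambda\in(0,1/2]$
there are an integer $D$ and a sequence $(G_n)$ of $D$-regular graphs with the
following properties:
\begin{enumerate}
\item[(i)] $|V(G_n)|\to\infty$, and $\lambda(G_n)\le\lambda$ for all $n$.
\item[(ii)] The ground state energies of $(G_n)$ converge.
\item[(iii)] $G_{2n}\to\cX$ and $G_{2n+1}\to\cY$ for two ideals $\cX$ and
$\cY$, and some $s\in\cY_4$ satisfies
$\cut{\beta(s)-\beta(t)}\ge c\lambda$ for all $t\in\cX_4$.
\end{enumerate}
If $m_n\to\infty$ at any rate, then the $m_n$-fold blow-ups of $G_n$ also
satisfy (i)--(iii), and their free energies converge.
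\end{theorem}

\subsection{Cores and the defect}

We now describe what the energies do determine. The remaining two theorems
apply to bounded and diverging degree alike, and we prove them in
Section~\ref{sec:general}. For an ideal $\cX$ and $\ba\in\PD_q$, let
\[
\cH_\ba(\cX)=\conv(\cX_q\cap\cS_\ba).
\]
This set is compact, and it is nonempty because it contains $(\ba,\ba^T\ba)$.
Its support function is $J\mapsto-E_\ba(\cX,J)$. Thus two ideals have the same
energies if and only if they have the same sets $\cH_\ba$.

\begin{theorem}
\label{thm:core}
Let $(G_n)$ have no dominant degrees and convergent ground state energies.
\begin{enumerate}
\item[(i)] Among the ideals whose energies are the limiting energies of
$(G_n)$, there is one, the \emph{core} $\cC$, that is contained in all the
others. It is the closure of the set of fractional quotients of the extreme
points of the sets $\cH_\ba$.
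\item[(ii)] A pattern $s\in\cS_q$ belongs to $\cC$ if and only if
$d_1(s,\cS_q(G_n'))\to0$ for every sequence $(G'_n)$ with no dominant degrees
and the same limiting energies.
\end{enumerate}
\end{theorem}

For a pattern $s=(\alpha,\beta)$ and $r>0$, define
\[
\Phi_r(s)=\inf\bigl\{\|\gamma\|_\alpha^2:\cut{\beta-\gamma}\le r\bigr\},
\qquad\text{where}\qquad
\|\gamma\|_\alpha^2=\sum_{i,j}\frac{\gamma_{ij}^2}{\alpha_i\alpha_j}.
\]
Here $0/0=0$ and $x/0=\infty$ for $x>0$. For a graph $G$, the number
$\Phi_r(G)$ is the least squared $L^2$ norm of a kernel within cut distance $r$
of the normalized graphon of $G$.

\begin{definition}
The \emph{defect} of a sequence $(G_n)$ is
\[
\rho=\inf\Bigl\{r>0:\liminf_{n\to\infty}\Phi_r(G_n)<\infty\Bigr\}.
\]
\end{definition}

\begin{theorem}
\label{thm:defect}
Let $(G_n)$ have no dominant degrees, convergent ground state energies, and
defect $\rho$. Let $\cX$ and $\cY$ be any two ideals with the limiting energies
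of $(G_n)$, such as two subsequential limits. Then for every $q$ and every
$s\in\cX_q$ there is a $t\in\cY_q$ with
\[
\alpha(t)=\alpha(s)\qquad\text{and}\qquad\cut{\beta(t)-\beta(s)}\le2\rho.
\]
\end{theorem}

A sequence of regular graphs with $\lambda(G_n)\le\lambda$ has defect at most
$\lambda$, as we see by taking $\gamma_{uv}=|V(G_n)|^{-2}$. By
Theorem~\ref{thm:separation}, the bound $2\rho$ is therefore optimal up to a
constant factor, however small $\rho$ is.

\section{Further remarks and examples}
\label{sec:examples}

\subsection{Upper regular sequences}

A uniformly upper regular sequence has a subsequence that converges in the cut
metric to an integrable graphon \cite[Theorem~2.13]{part2}. Truncating the
graphon shows that the defect is zero. Theorem~\ref{thm:defect} thus recovers,
for simple graphs, the implication from energies to quotients in \cite{part2},
with no use of rearrangement inequalities.

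\subsection{Hypercubes and tensor powers}

Let $Q_n$ be the hypercube of dimension $n$. Partitioning it by its first $k$
coordinates puts almost all edges on $2^k$ of the $4^k$ blocks, so $(Q_n)$ is
not uniformly upper regular. For $m\ge n$, divide the coordinates of $Q_m$ into
$n$ nearly equal groups and record the parity of each group. The resulting
quotient is within distance $n/m$ of the pattern $Q_n$. Hence $\cS_q(Q_m)$
converges to the closure of $\bigcup_n\cS_q(Q_n)$. By Theorem~\ref{thm:equiv},
hypercubes are LD convergent, and all their free energies converge.

The same conclusion holds for the tensor powers of any graph with average
degree greater than $1$, since each power is a quotient of the next.

\subsection{A degenerate counterexample}

If the degrees may be very unequal, it is easy to defeat right convergence by
combining two examples from \cite[Section~3.3]{part2}. Let $\sqrt n\ll k_n\ll
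n$. Take $n$ isolated vertices, together with one clique on $k_n$ vertices when
$n$ is even and two such cliques when $n$ is odd. The limiting quotients have
arbitrary $\alpha$, and they have $\beta=p^Tp$ in the first case and
$\beta=(p^Tp+p'^Tp')/2$ in the second, for probability vectors $p$ and $p'$.
These two sets are different but have the same convex hull.

Here the constraint on the class sizes never binds, because all edges live on a
vanishing fraction of the vertices. The content of
Theorem~\ref{thm:separation} is that right convergence also fails for regular
expanders, where every vertex counts.

\subsection{The remaining case}

At bounded degree, convergence of quotients does not imply convergence of the
free energies \cite[Section~3.3.7]{part2}. Together with our theorems, this
settles all implications between two of the four notions, both for general
sequences and for sequences with diverging degree. We do not know whether
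convergence of the free energies implies convergence of quotients, or even LD
convergence, within the class of bounded degree graphs. At a fixed degree, our
examples are only shown to have convergent ground state energies.

\section{Convergence without assumptions on the average degree}
\label{sec:general}

In this section we prove Proposition~\ref{prop:ideals} and
Theorems~\ref{thm:core} and~\ref{thm:defect}.

\subsection{Rounding and ideals}

\begin{lemma}
\label{lem:round}
Let $K$ be a stochastic matrix from $V(G)$ to $[q]$, and choose the colors
$\phi(v)$ independently, with $\phi(v)$ distributed according to $K_v$. Then
\[
\E d_1(G/\phi,GK)\le2q^2\sqrt{\Delta(G)/|E(G)|}.
\]
\end{lemma}

\begin{proof}
Write $m=|E(G)|$ and $\Delta=\Delta(G)$. Since $G$ has no loops, the mean of
$G/\phi$ is $GK$. Each entry of $\beta(G/\phi)$ is an average of $2m$
indicators, and each indicator shares a vertex with at most $4\Delta$ of them.
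The variance of the entry is therefore at most $\Delta/(2m)$. Each entry of
$\alpha(G/\phi)$ has variance at most $1/|V(G)|\le\Delta/(2m)$. Now sum the
standard deviations of the $q^2+q$ entries.
\end{proof}

If $s=uK\in\cS_p$ and $t=uL\in\cS_q$, define $M_{i,(j,l)}=K_{ij}L_{il}$. Then
$uM$ is a pattern on $[p]\times[q]$ whose quotients under the two projections
are $s$ and $t$. We call any pattern on $[p]\times[q]$ with this property a
\emph{joining} of $s$ and $t$. An ideal contains a joining of any two of its
members.

Call a nonempty family $\cD$ of patterns \emph{directed} if any two of its
members are fractional quotients of a common member. For such a family, let
$\langle\cD\rangle$ be the closure of the set of all fractional quotients of
members of $\cD$. Then $\langle\cD\rangle$ is an ideal. Indeed, it is closed
under fractional quotients by continuity, and it contains joinings by the
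compactness of $\cS_{pq}$.

\begin{proof}[Proof of Proposition~\ref{prop:ideals}]
The nonempty closed subsets of $\cS_q$ form a compact space, so a diagonal
argument gives a subsequence with convergent quotients. Suppose that
$G_n\to\cX$ and $s=\lim G_n/\phi_n$. Then $sK=\lim G_n(\phi_nK)$, which lies in
$\cX$ by Lemma~\ref{lem:round}. If also $t=\lim G_n/\psi_n$, then any limit
point of $G_n/(\phi_n,\psi_n)$ is a joining of $s$ and $t$. Thus $\cX$ is an
ideal.

Conversely, let $\cX$ be an ideal and fix $k$. Choose a finite $(1/k)$-net in
each of $\cX_1,\dots,\cX_k$, and choose $u\in\cX$ having all points of these
nets as fractional quotients. Change $\alpha(u)$ by at most $1/k$ to obtain a
pattern $u'=(\alpha,\beta)$ with all $\alpha_i>0$. By \eqref{eq:contract}, for
$q\le k$ the fractional quotients of $u'$ in $\cS_q$ are within Hausdorff
distance $2/k$ of $\cX_q$.

These are also the fractional quotients of the step graphon $W$ with step sizes
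$\alpha_i$ and values $\beta_{ij}/(\alpha_i\alpha_j)$. Sparse $W$-random graphs
with diverging degree converge to $W$ in the cut metric almost surely
\cite[Theorem~2.14]{part1}, and hence their quotients converge to the
fractional quotients of $W$ \cite[Theorem~2.10]{part2}. So there is a graph
$G_k$ with $\bar d(G_k)\ge k$ such that $\cS_q(G_k)$ is within $3/k$ of $\cX_q$
for all $q\le k$.
\end{proof}

The next lemma reduces questions about energies to questions about ideals.

\begin{lemma}
\label{lem:subseq}
Let $(G_n)$ have no dominant degrees, fix $\ba$ and $J$, and let $T_{n,\eps}$
be either $E_{\ba,\eps}(G_n,J)$ or $F_{\ba,\eps}(G_n,J)$. Then $T_{n,\eps}$ has
the double limit $T$ if and only if it does so along every subsequence with
convergent quotients.
\end{lemma}

\begin{proof}
Double limits pass to subsequences. For the converse, note that $T_{n,\eps}$ is
nonincreasing in $\eps$. Given $\eps$, choose a subsequence with convergent
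quotients along which $T_{n,\eps}$ tends to its upper limit. By monotonicity,
this upper limit is at most $T$.

Now let $L=\lim_{\eps\to0}\liminf_nT_{n,\eps}$. Choose $\eps_j\to0$ and
$n_j\to\infty$ such that $T_{n_j,\eps_j}\to L$ and $(G_{n_j})$ has convergent
quotients. For every $\eps>0$ we have $\limsup_jT_{n_j,\eps}\le L$, and so
$T\le L$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:core}}

By Proposition~\ref{prop:ideals} and Theorem~\ref{thm:known}(i), some ideal
$\cX$ has the limiting energies of $(G_n)$. Let $\cD$ be the family of all
extreme points of all the sets $\cH_\ba=\cH_\ba(\cX)$. An extreme point of the
convex hull of a set belongs to that set. Hence $\cD$ is contained in every
ideal with these energies.

We claim that $\cD$ is directed. Let $s$ and $t$ be extreme points of $\cH_\ba$
and $\cH_\bb$. Choose a joining $u\in\cX$ of $s$ and $t$, and let
$\bc=\alpha(u)$. The two projections map $\cH_\bc$ affinely into $\cH_\ba$ and
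$\cH_\bb$. Since $s$ and $t$ are extreme, their joinings in $\cH_\bc$ form a
closed face of $\cH_\bc$. This face contains $u$, so it is nonempty and
contains an extreme point of $\cH_\bc$. This proves the claim.

It follows that $\cC=\langle\cD\rangle$ is an ideal, and it is contained in
every ideal with the given energies. Each $\cH_\ba$ is the convex hull of its
extreme points, so $\cH_\ba(\cC)=\cH_\ba$. This proves (i).

For (ii), let $(G_n')$ have the same limiting energies. Every subsequence has a
further subsequence converging to an ideal with these energies, and that ideal
contains $\cC$. Thus $d_1(s,\cS_q(G'_n))\to0$ for all $s\in\cC_q$. Conversely,
by Proposition~\ref{prop:ideals} we may choose $(G_n')$ with $G'_n\to\cC$, and
then no other pattern has this property. \qed

\subsection{Proof of Theorem~\ref{thm:defect}}

We first record three properties of $\Phi_r$.

\begin{enumerate}
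\item[(a)] For fixed $\alpha$ it is convex in $\beta$, because the cut norm and
$\|\cdot\|_\alpha^2$ are convex.
\item[(b)] It is lower semicontinuous, and the infimum is attained when finite.
Indeed, $\|\gamma\|^2_\alpha$ is lower semicontinuous in $(\alpha,\gamma)$, and
the admissible matrices $\gamma$ are bounded.
\item[(c)] It satisfies $\Phi_r(sK)\le\Phi_r(s)$. This follows from
\eqref{eq:contract} and from the bound
$\|K^T\gamma K\|_{\alpha K}\le\|\gamma\|_\alpha$, which is the Cauchy--Schwarz
inequality applied to each entry.
\end{enumerate}

Fix $r>\rho$. Along some subsequence, $\Phi_r(G_n)$ is bounded and the
quotients converge. By (b) and (c), $\Phi_r$ is bounded on the limiting ideal.
By (a), the supremum of $\Phi_r$ over an ideal depends only on the sets
$\cH_\ba$. Therefore
\[
\sup_{\cX}\Phi_r=\sup_{\cY}\Phi_r=:M<\infty.
\]

Let $s\in\cX_q$ and $\eps>0$. By (c), joining $s$ with a pattern that nearly
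attains the supremum gives a $u\in\cX$ with $s=uK$ and
$\Phi_r(u)\ge M-\eps^2$. Put $\alpha=\alpha(u)$. Since
$\cH_\alpha(\cX)=\cH_\alpha(\cY)$, we can write $u$ as a finite convex
combination $\sum_jp_jt_j$ of patterns $t_j\in\cY$ with $\alpha(t_j)=\alpha$.

Choose $\gamma_j$ with $\cut{\beta(t_j)-\gamma_j}\le r$ and
$\|\gamma_j\|_\alpha^2\le M$, and let $\gamma=\sum_jp_j\gamma_j$. Then
$\cut{\beta(u)-\gamma}\le r$, and so $\|\gamma\|_\alpha^2\ge M-\eps^2$. Hence
\[
\sum_jp_j\|\gamma_j-\gamma\|_\alpha^2
=\sum_jp_j\|\gamma_j\|_\alpha^2-\|\gamma\|_\alpha^2\le\eps^2.
\]
The Cauchy--Schwarz inequality gives
$\cut{\gamma_j-\gamma}\le\|\gamma_j-\gamma\|_\alpha$, so some $j$ satisfies
$\cut{\beta(t_j)-\beta(u)}\le2r+\eps$. The pattern $t=t_jK\in\cY_q$ then has
$\alpha(t)=\alpha(s)$ and $\cut{\beta(t)-\beta(s)}\le2r+\eps$. We finish by
letting $\eps\to0$ and $r\to\rho$, using the compactness of $\cY_q$. \qed

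\section{Convergent sequences with diverging degree}
\label{sec:diverging}

In this section we prove Theorem~\ref{thm:equiv}. For a graph $G$, let
\[
h(G,s,\eps)=\sup\{\Ent(G,K):d_1(GK,s)\le\eps\}.
\]
We compare this quantity first with $\nu(G,s,\eps)$ and then with
$h(\cX,s,\eps)$.

\subsection{Counting colorings}

\begin{lemma}
\label{lem:count}
For every $q$ and $\delta>0$ there is a $d_0$ such that if $\bar d(G)\ge d_0$,
then for all $s\in\cS_q$ and $\eps>0$,
\[
h(G,s,\eps)\le\nu(G,s,\eps+\delta)+\delta
\quad\text{and}\quad
\nu(G,s,\eps)\le h(G,s,\eps+\delta)+\delta.
\]
\end{lemma}

\begin{proof}
Write $n=|V(G)|$ and $\bar d=\bar d(G)$, so that $n\ge\bar d$.

Suppose that $d_1(GK,s)\le\eps$, and choose $\phi$ as in
Lemma~\ref{lem:round}. By Markov's inequality, $d_1(G/\phi,s)\le\eps+\delta$
except with probability $\eta=2q^2\sqrt{2/\bar d}/\delta$. Conditioning on
whether this event occurs gives, for $\eta<1$,
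\[
n\Ent(G,K)=H(\phi)\le\log2+n\,\nu(G,s,\eps+\delta)+\eta n\log q.
\]
This proves the first inequality when $\bar d$ is large.

For the second, let $\phi$ be uniformly distributed on the maps with
$d_1(G/\phi,s)\le\eps$; we may assume that there are some. Let
$\ell=\lceil n/\sqrt{\bar d}\,\rceil$, and let $u,v_1,\dots,v_\ell$ be
independent uniform vertices. By the chain rule for mutual information,
\[
\sum_{j=1}^{\ell}\E I\bigl(\phi(u);\phi(v_j)\mid
\phi(v_1),\dots,\phi(v_{j-1})\bigr)\le\log q.
\]
Hence there is a set $S$ of fewer than $\ell$ vertices such that
\[
\frac1{n^2}\sum_{u,v}I\bigl(\phi(u);\phi(v)\mid\phi|_S\bigr)\le\frac{\log q}{\ell}.
\]

Given $\phi|_S$, let $K_v$ be the conditional law of $\phi(v)$, and let
$D_{uv}$ be the $\ell_1$ distance between the conditional law of
$(\phi(u),\phi(v))$ and $K_u\otimes K_v$. Pinsker's inequality gives
$\sum_{u,v}\E D_{uv}^2\le2n^2\log q/\ell$. Let $D$ be the average of $D_{uv}$
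over the $n\bar d$ ordered pairs of adjacent vertices. By the Cauchy--Schwarz
inequality,
\[
\E D\le\Bigl(\frac{2n^2\log q}{n\bar d\,\ell}\Bigr)^{1/2}
\le\frac{\sqrt{2\log q}}{\bar d^{\,1/4}}=:\eta'.
\]
The conditional mean of $G/\phi$ is within $\eps$ of $s$, since balls are
convex, and it is within $D$ of $GK$. So $d_1(GK,s)\le\eps+\delta$ except with
probability $\eta'/\delta$. On the other hand, subadditivity of entropy gives
\[
\E\Ent(G,K)\ge\frac1nH\bigl(\phi\mid\phi|_S\bigr)
\ge\nu(G,s,\eps)-\frac{\log q}{\sqrt{\bar d}}.
\]
Since $0\le\Ent(G,K)\le\log q$, we conclude that when $\eta'<\delta$,
\[
\nu(G,s,\eps)\le h(G,s,\eps+\delta)
+\Bigl(\frac{\eta'}\delta+\frac1{\sqrt{\bar d}}\Bigr)\log q.\qedhere
\]
\end{proof}

\begin{lemma}
\label{lem:h-limit}
If $G_n\to\cX$,  then for all $s\in\cS_q$ and $\eps,\delta>0$,
\begin{align*}
\liminf_{n\to\infty}h(G_n,s,\eps+\delta)&\ge h(\cX,s,\eps),\\
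\limsup_{n\to\infty}h(G_n,s,\eps)&\le h(\cX,s,\eps+\delta)+\delta.
\end{align*}
\end{lemma}

\begin{proof}
If $u=\lim G_n/\phi_n$, then $G_n(\phi_nK)\to uK$ and
$\Ent(G_n,\phi_nK)\to\Ent(u,K)$. This gives the first inequality.

For the second, choose a stochastic $k\times q$ matrix $L$ such that every
vector in $\PD_q$ is within $\ell_1$ distance $\delta/6$ of a row of $L$ whose
entropy differs from its own by at most $\delta/2$. Given $K_n$, let
$\phi_n(v)$ be the index of such a row for $(K_n)_v$. Then
\[
d_1\bigl(G_nK_n,(G_n/\phi_n)L\bigr)\le\delta/2,\qquad
|\Ent(G_n,K_n)-\Ent(G_n/\phi_n,L)|\le\delta/2.
\]
Since $k$ does not depend on $n$, the distance from $G_n/\phi_n$ to $\cX_k$
tends to zero. Replacing $G_n/\phi_n$ by a nearest point of $\cX_k$ completes
the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:equiv}}

If $G_n\to\cX$, then Lemmas~\ref{lem:count} and~\ref{lem:h-limit} show that
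$\nu(G_n,s,\eps)$ has the double limit $h(\cX,s)$. The converse is part of
Theorem~\ref{thm:known}(iii). This proves (i).

For (ii), assume first that $G_n\to\cX$. By (i) and
Theorem~\ref{thm:known}(iii), the free energies converge, and
\begin{align*}
-F_\ba(J)&=\sup_{s\in\cS_\ba}\bigl(\langle\beta(s),J\rangle+h(\cX,s)\bigr)\\
&=\lim_{\eps\to0}\ \sup\bigl\{\langle\beta(uK),J\rangle+\Ent(u,K):
u\in\cX,\ \|\alpha(u)K-\ba\|_1\le\eps\bigr\}.
\end{align*}
The second equality follows from the definition of $h(\cX,s)$ and the
compactness of $\cS_q$. Now fix $K$ and $\bb=\alpha(u)$. The entropy term is
then fixed, and the maximum over $u$ of
$\langle\beta(uK),J\rangle=\langle\beta(u),KJK^T\rangle$ is $-E_\bb(\cX,KJK^T)$.
This gives \eqref{eq:F-from-E}.

If we assume only that the ground state energies converge, then all
subsequences with convergent quotients have the same limiting energies. By
\eqref{eq:F-from-E} they have the same limiting free energies, and
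Lemma~\ref{lem:subseq} shows that the free energies of $(G_n)$ converge. The
converse is Theorem~\ref{thm:known}(ii). \qed

\section{Quotients that the energies do not detect}
\label{sec:separation}

We prove Theorem~\ref{thm:separation} by first constructing weighted examples
and then modeling them with graphs of a fixed degree.

\subsection{Preliminaries}

A \emph{chain} is a symmetric stochastic matrix $P$ indexed by a finite set
$\Omega$. We identify it with the pattern in which $\alpha$ is uniform and
$\beta=P/|\Omega|$. In particular, a regular graph is a chain. Inner products
of functions are taken with respect to the uniform probability measure, and
$\|P\|$ is the operator norm. If $P$ and $P'$ are chains on the same set, then
\begin{equation}
\label{eq:op-cut}
\cut{\beta(PK)-\beta(P'K)}\le\|P-P'\|.
\end{equation}
Let $\Pi_m$ be the $m\times m$ matrix with all entries $1/m$. The chains $P$
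and $P\otimes\Pi_m$ have the same fractional quotients, as we see by averaging
the rows of $K$. The $m$-fold blow-up of a regular graph $G$ is
$G\otimes\Pi_m$.

\begin{lemma}
\label{lem:hull}
Let $\cX$ be an ideal and $\cD$ a directed family. Suppose that every $u\in\cD$
is a convex combination of members of $\cX$ with vertex weights $\alpha(u)$.
Then $\cH_\ba(\langle\cD\rangle)\subseteq\cH_\ba(\cX)$ for all $\ba$.
\end{lemma}

\begin{proof}
The stated property passes to fractional quotients, because $u\mapsto uK$ is
affine. By Carath\'eodory's theorem, a pattern in $\cS_q$ with this property
needs at most $q^2+1$ terms. The property therefore passes to limits, by the
compactness of $\cX_q$.
\end{proof}

\subsection{A weighted example}

Fix $\mu\in(0,1/4]$, and let $t_0=\mu^2$ and $t_1=\mu/2$. For $t\in[t_0,t_1]$,
define a chain on $\{\pm1\}^2$ by
\[
P_t(x,y)=\tfrac14\bigl(1+\mu x_1y_1+\mu x_2y_2+t\,x_1y_1x_2y_2\bigr).
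\]
Its entries are positive, and the functions $1$, $x_1$, $x_2$, $x_1x_2$ are
eigenvectors with eigenvalues $1$, $\mu$, $\mu$, $t$. The essential point is
that $P_t$ is affine in $t$, while tensor products cannot produce new values of
$t$.

To prove the latter we use the theorem of Friedgut, Kalai, and Naor
\cite{FKN}, in the following form. If $F\colon\{\pm1\}^N\to\{\pm1\}$ is within
$L^2$ distance $\eta$ of a linear form $\sum_ic_iz_i$, then $F$ is within $L^2$
distance $O(\eta)$ of $\pm z_i$ for some $i$. Here and in the next proof, the
implicit constants are absolute.

\begin{lemma}
\label{lem:rigid}
There is an absolute constant $C$ with the following property. Let
$t,\tau_1,\dots,\tau_k\in[t_0,t_1]$, let
$Z=P_{\tau_1}\otimes\dots\otimes P_{\tau_k}$, and suppose that
\[
\cut{\beta(ZK)-\beta(P_t)}\le\delta\mu
\]
for some stochastic matrix $K$. Then $t$ is within $C\mu\sqrt\delta$ of one of
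$t_0,\tau_1,\dots,\tau_k$.
\end{lemma}

\begin{proof}
Since $|t-t_0|\le\mu/2$, we may assume that $\delta$ is smaller than any given
absolute constant. The chain $Z$ lives on $\{\pm1\}^{2k}$, and the monomials in
the coordinates $z_i$ are its eigenvectors. Those of degree one have eigenvalue
$\mu$, and those of higher degree have eigenvalues in $[0,\mu/2]$. For
$i\ne j$, the eigenvalue of $z_iz_j$ is one of $t_0,\tau_1,\dots,\tau_k$.

Let $f(z)$, $g(z)$, and $w(z)$ be the means of $x_1$, $x_2$, and $x_1x_2$ when
$x\in\{\pm1\}^2$ has law $K_z$. The hypothesis implies that $|\E f|$, $|\E g|$,
and $|\E w|$ are at most $2\delta\mu$, and that
\[
\langle f,Zf\rangle\ge\mu-4\delta\mu,\qquad
\langle g,Zg\rangle\ge\mu-4\delta\mu,\qquad
|\langle w,Zw\rangle-t|\le4\delta\mu.
\]
Let $f_1$ be the part of $f$ of degree one. Since $|f|\le1$,
\[
\mu-4\delta\mu\le(2\delta\mu)^2+\mu\|f_1\|_2^2
+\tfrac\mu2\bigl(1-\|f_1\|_2^2\bigr),
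\]
and so $\|f_1\|_2^2\ge1-10\delta$. It follows that
$\|f-f_1\|_2^2\le10\delta$. Taking $\sgn0=1$, we also have
$\|f-\sgn f\|_2^2\le\E(1-f^2)\le10\delta$. The Friedgut--Kalai--Naor theorem,
applied to $\sgn f$, now gives a signed coordinate $\xi=\pm z_i$ with
$\|f-\xi\|_2=O(\sqrt\delta)$. In the same way there is a $\zeta=\pm z_j$ with
$\|g-\zeta\|_2=O(\sqrt\delta)$.

Under $K_z$, the probability that $x_1\ne\xi(z)$ is $|f(z)-\xi(z)|/2$, and
similarly for $x_2$. A union bound gives $|w-\xi\zeta|\le|f-\xi|+|g-\zeta|$
pointwise, and hence $\|w-\xi\zeta\|_2=O(\sqrt\delta)$. Since $\E w$ is small,
$i\ne j$. Finally, $Z$ has norm at most $\mu$ on functions of mean zero, so
\[
\bigl|\langle w,Zw\rangle-\langle\xi\zeta,Z(\xi\zeta)\rangle\bigr|
\le(\E w)^2+2\mu\|w-\xi\zeta\|_2=O(\mu\sqrt\delta).\qedhere
\]
\end{proof}

For a closed set $T\subseteq[t_0,t_1]$ containing both endpoints, the finite
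tensor products of the chains $P_t$ with $t\in T$ form a directed family. Let
$\cX^T$ be the ideal it generates.

\begin{prop}
\label{prop:continuum}
All the ideals $\cX^T$ have the same energies. For $t\in[t_0,t_1]$, we have
$P_t\in\cX^T$ if and only if $t\in T$.
\end{prop}

\begin{proof}
Each $P_t$ is a convex combination of $P_{t_0}$ and $P_{t_1}$. Expanding a
tensor product shows that it is a convex combination of tensor products of
these two chains, all on the same set. By Lemma~\ref{lem:hull}, $\cX^T$ has the
same energies as the smaller ideal $\cX^{\{t_0,t_1\}}$. The second assertion
follows from Lemma~\ref{lem:rigid}, since $T$ is closed.
\end{proof}

Thus continuum many limits of sparse graphs share the same energies. For the
rest of the proof, let $t_*=(t_0+t_1)/2$. Its distance from $t_0$ and $t_1$ is
at least $\mu/8$. By Lemma~\ref{lem:rigid}, there is an absolute constant
$c_0\in(0,1]$ such that
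\begin{equation}
\label{eq:gap}
\cut{\beta(s)-\beta(P_{t_*})}\ge c_0\mu
\qquad\text{for all }s\in\cX^{\{t_0,t_1\}}_4.
\end{equation}

\subsection{Proof of Theorem~\ref{thm:separation}}

Tensor products increase the degree, so we replace them by covering graphs. We
prove the following lemma in Appendix~\ref{app:lift}.

\begin{lemma}
\label{lem:lift}
Let $R$ be a chain on $\Omega$, let $m$ be a positive integer such that $mR$
has integer entries, and let $\eps>0$. If $d$ is sufficiently large in terms of
$|\Omega|$, $m$, and $\eps$, then every $d$-regular graph $G$ has a covering
graph $G'$ on $V(G)\times\Omega\times[m]$ such that
\begin{enumerate}
\item[(i)] the quotient of $G'$ under the projection to $V(G)\times\Omega$ is
exactly $G\otimes R$, and
\item[(ii)] $\|G'-G\otimes R\otimes\Pi_m\|\le\eps$.
\end{enumerate}
\end{lemma}

Given $\lambda\in(0,1/2]$, choose a rational $\mu\in[\lambda/4,\lambda/2]$, and
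let $\eps=c_0\mu/8$. The proof has four steps.

\medskip\noindent\emph{Step 1: two small graphs.}
For $i\in\{0,1\}$, write $P_{t_i}(x,y)=p_i(xy)$, where $xy$ is the
coordinatewise product. Take a large odd $N$ and an integer $M\in[N/8,N/4]$
such that all the numbers $Mp_i(z)$ are even integers. For each
$z\in\{\pm1\}^2$, choose disjoint symmetric sets
$S_z^0,S_z^1\subseteq\Z_N\setminus\{0\}$ with $|S_z^i|=Mp_i(z)$, such that all
their nontrivial character sums have absolute value at most $\eps M/4$. A
uniformly random choice works when $N$ is large, by Hoeffding's inequality for
sampling without replacement and a union bound.

Let $B_i$ be the Cayley graph of $\{\pm1\}^2\times\Z_N$ with connection set
$\bigcup_z\{z\}\times S_z^i$. It is $M$-regular, and its quotient under the
first projection is $P_{t_i}$. Comparing eigenvalues gives
\[
\|B_i-P_{t_i}\otimes\Pi_N\|\le\eps.
\]
The graphs $B_0$ and $B_1$ have no common edge. Their union $B$ is therefore a
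$2M$-regular graph, and as chains $B=(B_0+B_1)/2$. In particular
$P_{t_*}\preceq B$ and $\lambda(B)\le\mu$. Put
\[
R=B_0\otimes B_1,\qquad
\bar R=(P_{t_0}\otimes\Pi_N)\otimes(P_{t_1}\otimes\Pi_N),
\]
so that $\|R-\bar R\|\le2\eps$.

\medskip\noindent\emph{Step 2: a tower of covers.}
Let $m=M^2$, and choose $d\ge1/\eps$ large enough for Lemma~\ref{lem:lift}. Let
$X_0$ be the complete graph on $d+1$ vertices, and obtain $X_{k+1}$ from $X_k$
by that lemma. Then $X_k\otimes R\preceq X_{k+1}$. Define chains on the same
vertex sets by
\[
\bar X_0=\Pi_{d+1},\qquad \bar X_{k+1}=\bar X_k\otimes\bar R\otimes\Pi_m.
\]
Each $\bar X_k$ belongs to $\cX^{\{t_0,t_1\}}$. We claim that
\begin{equation}
\label{eq:tower}
\|X_k-\bar X_k\|\le4\eps\qquad\text{for all }k.
\end{equation}

For $k=0$ the norm is $1/d$. For the inductive step, let $L$ be the space of
functions on $V(X_{k+1})$ that depend only on the coordinate in $V(X_k)$. Both
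$X_{k+1}$ and $\bar X_{k+1}$ preserve $L$, and hence also $L^\perp$. On $L$
they act as $X_k$ and $\bar X_k$. On $L^\perp$ we write their difference as
\[
\bigl(X_{k+1}-X_k\otimes R\otimes\Pi_m\bigr)
+X_k\otimes(R-\bar R)\otimes\Pi_m
+(X_k-\bar X_k)\otimes\bar R\otimes\Pi_m.
\]
Since $\bar R\otimes\Pi_m$ has norm at most $\mu$ on functions of mean zero,
this operator has norm at most $\eps+2\eps+4\eps\mu\le4\eps$ on $L^\perp$. This
proves \eqref{eq:tower}.

\medskip\noindent\emph{Step 3: the sequence and its energies.}
Let
\[
G_{2k}=X_k\otimes\Pi_{2M},\qquad G_{2k+1}=X_k\otimes B.
\]
These are simple graphs, regular of degree $D=2Md$. By \eqref{eq:tower}, they
satisfy $\lambda(G_n)\le\mu+4\eps\le\lambda$, which proves (i).

We have $X_k\preceq X_{k+1}$ and $X_k\otimes B\preceq X_{k+1}\otimes B$, so the
two families generate ideals
\[
\cX=\langle X_k:k\ge0\rangle\ \subseteq\ \cY=\langle X_k\otimes B:k\ge0\rangle.
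\]
The sets of fractional quotients increase along each family. Together with
Lemma~\ref{lem:round}, this shows that $G_{2k}\to\cX$ and $G_{2k+1}\to\cY$.
Furthermore,
\[
X_k\otimes B=\tfrac12(X_k\otimes B_0+X_k\otimes B_1)
\quad\text{and}\quad
X_k\otimes B_i\preceq X_k\otimes R\preceq X_{k+1}.
\]
By Lemma~\ref{lem:hull}, $\cX$ and $\cY$ have the same energies. Now (ii)
follows from Theorem~\ref{thm:known}(i) and Lemma~\ref{lem:subseq}.

\medskip\noindent\emph{Step 4: the missing quotient.}
The pattern $P_{t_*}$ belongs to $\cY_4$. By \eqref{eq:op-cut},
\eqref{eq:tower}, and \eqref{eq:gap}, every $s\in\cX_4$ satisfies
\[
\cut{\beta(s)-\beta(P_{t_*})}\ge c_0\mu-4\eps=c_0\mu/2\ge c_0\lambda/8.
\]
This proves (iii) with $c=c_0/8$.

Blowing up changes neither $\lambda(G_n)$ nor the fractional quotients of
$G_n$, so the blow-ups satisfy (i)--(iii) as well. If $m_n\to\infty$, then they
have diverging degree, and their free energies converge by
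Theorem~\ref{thm:equiv}(ii). \qed

\begin{remark}
Lemma~\ref{lem:lift} is needed only to keep the degree bounded. If we instead
take $X_{k+1}=X_k\otimes R$ and $m=1$, the same proof gives Cayley graphs of
abelian groups with diverging degree and $\lambda(G_n)\le\lambda$, whose free
energies converge and whose quotients do not.
\end{remark}

\appendix

\section{Proof of the lifting lemma}
\label{app:lift}

Controlling the spectrum of a tower of covers goes back to Bilu and Linial
\cite{BL}. We use the following higher rank version of the theorem of Marcus,
Spielman, and Srivastava \cite{MSS}, due to Cohen \cite{Cohen} and Br\"and\'en
\cite{Branden}. Let $Y_1,\dots,Y_\ell$ be independent random positive
semidefinite matrices, each taking finitely many values. If
$\sum_i\E Y_i=I$ and $\E\tr Y_i\le\eta$ for all $i$, then
$\|\sum_iY_i\|\le(1+\sqrt\eta)^2$ with positive probability.

For each edge $e=uv$ of $G$, independently choose a perfect matching between
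the fibers $\{u\}\times\Omega\times[m]$ and $\{v\}\times\Omega\times[m]$. We
choose it uniformly among the matchings that have exactly $mR(x,y)$ edges
between $\{(u,x)\}\times[m]$ and $\{(v,y)\}\times[m]$ for all $x,y\in\Omega$.
Such matchings exist, because every row and column of $mR$ sums to $m$. The
union $G'$ of the matchings is a simple graph that covers $G$, and it always
satisfies (i). By symmetry, its expectation as a chain is
$\bar G=G\otimes R\otimes\Pi_m$.

Let $A_e$ be the adjacency matrix of the matching for $e$, let $I_e$ be the
coordinate projection onto its two fibers, and set
\[
Y_e=\frac1{2d}\diag(I_e+A_e,\ I_e-A_e).
\]
This matrix is positive semidefinite and has trace $\eta=2|\Omega|m/d$.
Moreover,
\[
\sum_eY_e=\tfrac12\diag(I+G',\ I-G').
\]
The matrix $\frac12\diag(I-\bar G,\ I+\bar G)$ is positive semidefinite, so it
is a sum of deterministic positive semidefinite matrices of trace at most
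$\eta$. After we add these to the family $(Y_e)$, the expectations sum to the
identity. Hence for some choice of the matchings,
\[
\Bigl\|I+\tfrac12\diag(G'-\bar G,\ \bar G-G')\Bigr\|\le(1+\sqrt\eta)^2.
\]
It follows that $\|G'-\bar G\|\le4\sqrt\eta+2\eta$, which is at most $\eps$
when $d$ is large. \qed

\end{document}
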